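\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Solve}{\textup{\textsc{Solve}}}
\DeclareMathOperator*{\argmin}{argmin}

\title{\bf Local Mixed Equilibrium: The Query Complexity of Nonconvex-Nonconcave Min-Max Optimization with Randomizing Players}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A smooth nonconvex-nonconcave function $f:\R^d\times\R^d\to\R$ may have no point at which $x$ is an approximate local minimum and $y$ is an approximate local maximum. Known tractable alternatives change what it means for a player to be locally optimal. We keep the standard second-order optimality conditions and let the players randomize independently, as in the minimax theorem. We call the resulting solution an $\eps$-local mixed equilibrium, and we determine its query complexity.

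For every bounded $f$ with Lipschitz Hessian, we find such an equilibrium with $\poly(d)\cdot\exp(\tilde O(\eps^{-3/2}))$ evaluations of $f$ and its first two derivatives. The degree of the polynomial does not depend on $\eps$. The output can also be made stable against any given attack algorithm of the max-player. Conversely, every randomized algorithm needs $\exp(\tilde\Omega(\eps^{-3/2}))$ queries, already in dimension $\poly(1/\eps)$. For first-order equilibria under convex constraints we prove a dimension-free upper bound and a matching lower bound of $\exp(\tilde\Theta(\eps^{-2}))$. In both settings the exponent is, up to logarithmic factors, the optimal query complexity of the corresponding minimization problem.
\end{abstract}

\tableofcontents

\section{Introduction}

Robust training and generative adversarial networks (GANs) lead to problems of the form
\[
\min_{x\in\R^d}\max_{y\in\R^d} f(x,y)
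\]
in which $f$ is neither convex in $x$ nor concave in $y$. Following Mangoubi and Vishnoi \cite{MV}, we assume only that $|f|\le b$, that the Hessian of $f$ is $L$-Lipschitz, and that $f$ and its derivatives are available through an oracle.

With one player, local optimization is well understood. A point with gradient norm at most $\eps$ and Hessian at least $-\sqrt{L\eps}\,I$ always exists, and $O(b\sqrt L\,\eps^{-3/2})$ queries find one \cite{NP}. For Lipschitz gradients and first-order conditions the rate is $\eps^{-2}$. Both rates are optimal for functions of bounded initial suboptimality \cite{CDHS}.

With two players, a point where both satisfy the second-order conditions need not exist. On a product of compact convex sets, a point where both satisfy the first-order conditions does exist. However, a line of work begun in \cite{DSZ} has shown that finding it is PPAD-hard \cite{BC}, even for polynomials of low degree \cite{APSY,BCCH2}, and takes $2^{d^{\Omega(1)}}$ queries at inverse polynomial accuracy \cite{BCCH}.

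These obstacles have prompted a search for solution concepts which always exist, have a clear meaning, and can be computed \cite{Das}. The greedy adversarial equilibrium of \cite{MV} is one proposal. It can be found in polynomial time, but its min-player is locally optimal for a truncated and smoothed surrogate of $\max_yf(\cdot,y)$ rather than for $f$. Other proposals restrict the deviations and allow the players to correlate \cite{CDLWZ}, or average over time \cite{HSZ}.

The classical remedy for a missing equilibrium is randomization. Global mixed equilibria are out of reach, since computing them includes global minimization. This leaves the following question. \emph{How hard is it to find two independent mixed strategies, each of which is locally optimal, in the usual sense, against the other?}

\subsection{Our contributions}

We call a pair of distributions $(\mu,\nu)$ an \emph{$\eps$-local mixed equilibrium} if, on average, a point drawn from $\mu$ is a second-order approximate local minimum of $\E_{y\sim\nu}f(\cdot,y)$, and a point drawn from $\nu$ is a second-order approximate local maximum of $\E_{x\sim\mu}f(x,\cdot)$ (Definition \ref{def:eq}). Let $B=b\sqrt L\,\eps^{-3/2}$ be the cost of local minimization. We prove the following.

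\begin{itemize}
\item An $\eps$-local mixed equilibrium always exists, and $\poly(d)\cdot\exp(O(B\log B))$ queries find one (Theorem \ref{thm:upper}).
\item Every randomized algorithm needs $\exp(B/\log^{O(1)}B)$ queries once $d\ge B^3$ (Theorem \ref{thm:lower}).
\item For first-order conditions on products of convex sets, the worst-case complexity over all dimensions is $\exp(\tilde\Theta(\eps^{-2}))$ (Theorem \ref{thm:first}).
\end{itemize}

\subsection{Discussion of our contributions}

\paragraph{Polynomial dependence on the dimension.}
At every fixed accuracy our algorithm makes polynomially many queries. It needs no concavity, monotonicity, or good starting point. To our knowledge, no earlier algorithm achieves this for general $f$ while keeping the players independent and imposing the standard local optimality conditions on both.

\paragraph{The adversary need not be greedy.}
It is noted in \cite{MV} that a greedy adversarial equilibrium may fail to survive an adversary who can leave a local maximum, for example by simulated annealing. Our algorithm accepts any attack as a black box and returns an equilibrium at which that attack gains almost nothing. The attack may be discontinuous, may make global moves, and may see both mixed strategies.

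\paragraph{Randomization does not give polynomial dependence on the accuracy.}
The lower bound of \cite{BCCH} concerns algorithms which output a single point. After rescaling the cube, Theorem \ref{thm:first} gives a bound of the same form, $2^{d^{\Omega(1)}}$ at inverse polynomial accuracy, for the easier task of outputting mixed strategies. The proof is direct and does not pass through Brouwer's theorem.

\paragraph{Hardness without constraints.}
The hardness results cited above all use constraints. In the bounded unconstrained setting of \cite{MV}, first-order stationary points are easy to find by minimizing $f$ jointly in $(x,y)$. Theorem \ref{thm:lower} shows that the second-order conditions, which exclude such points, make this setting exponentially hard as well.

\section{Local mixed equilibrium}

\paragraph{Preliminaries.}
We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix or tensor. We write $\|\cdot\|_1$ for the $\ell_1$ norm of a vector and the trace norm of a matrix. For symmetric matrices, $\langle A,Z\rangle=\tr(AZ)$. All mixed strategies have finite support, and $[y]$ is the point mass at $y$. A distribution used as an argument is averaged over, so that $f(x,\nu)=\E_{y\sim\nu}f(x,y)$. The letter $C$ denotes absolute constants which may change from line to line.

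\subsection{The second-order definition}

Let $f:\R^d\times\R^d\to[-b,b]$ have $L$-Lipschitz Hessian, and let $\eps>0$. The \emph{residual} of a $C^2$ function $\psi$ at $x$ is
\[
\res(\psi,x)=\max\left\{\frac{\|\nabla\psi(x)\|}{\eps},\ \frac{-\lambda_{\min}(\nabla^2\psi(x))}{\sqrt{L\eps}}\right\}.
\]
Thus $\res(\psi,x)\le1$ exactly when $x$ is an $(\eps,\sqrt{L\eps})$-approximate local minimum in the sense of \cite{NP}.

\begin{definition}[Local mixed equilibrium]\label{def:eq}
A pair $(\mu,\nu)$ is an \emph{$\eps$-local mixed equilibrium} of $f$ if
\[
\E_{x\sim\mu}\res\big(f(\cdot,\nu),x\big)\le1\qquad\text{and}\qquad \E_{y\sim\nu}\res\big(-f(\mu,\cdot),y\big)\le1 .
\]
It is \emph{well-supported} if these residuals are at most $1$ at every atom of $\mu$ and $\nu$.
\end{definition}

The expectation is outside the residual, so a player's gradients at different atoms cannot cancel. For point masses the definition is the usual second-order local min-max point.

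\begin{example}
For small $\eps$, no pair of point masses is an equilibrium of $\sin(x+y)$, since both $|\cos(x+y)|$ and $|\sin(x+y)|$ would have to be small. The pair $\mu=\nu=\frac12([0]+[\pi])$ is an equilibrium for every $\eps$.
\end{example}

\subsection{The first-order definition under constraints}\label{sec:def1}

Let $X,Y\subseteq\R^d$ be closed convex sets containing the origin. Suppose that on $X\times Y$ we have $|f|\le b$ and $\|\nabla f\|\le L_1$, and that $\nabla f$ is $L_2$-Lipschitz. For a function $\psi$ on $X$ put
\[
\res_1(\psi,x)=\frac{L_2}{\eps^2}\max\big\{\langle\nabla\psi(x),x-x'\rangle:\ x'\in X,\ \|x'-x\|\le\eps/L_2\big\},
\]
and likewise on $Y$. Away from the boundary this equals $\|\nabla\psi(x)\|/\eps$. A \emph{first-order $\eps$-local mixed equilibrium} is defined as in Definition \ref{def:eq}, with $\res_1$ in place of $\res$.

\section{Main results}

From now on $B=\max\{2,\ b\sqrt L\,\eps^{-3/2}\}$.

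\begin{theorem}[Algorithm]\label{thm:upper}
Let $f:\R^d\times\R^d\to[-b,b]$ have $L$-Lipschitz Hessian. There is an algorithm which makes
\[
\poly(d)\cdot\exp(O(B\log B))
\]
evaluations of $f$, $\nabla f$ and $\nabla^2f$ and, with probability at least $9/10$, outputs an $\eps$-local mixed equilibrium $(\mu,\nu)$ with $\poly(d,B)$ atoms. It has the following two variants.
\begin{enumerate}
\item[(a)] Let $\mathcal A$ be any map from pairs of mixed strategies to points of norm at most $D$. Given an oracle for $\mathcal A$, the output can be required to satisfy also
\[
f(\mu,\mathcal A(\mu,\nu))\le f(\mu,\nu)+\eps^{3/2}/\sqrt L .
\]
The bounds on evaluations and atoms grow by a factor $O(\log(2+D\sqrt{L/\eps}))$.
\item[(b)] With $\poly(d)\cdot\exp(O(B^4\log B))$ evaluations, the output can be required to be well-supported.
\end{enumerate}
\end{theorem}

Our lower bounds allow any \emph{local oracle}, meaning one whose answer at a point is the same for any two functions that agree near that point.

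\begin{theorem}[Lower bound]\label{thm:lower}
There is an absolute constant $c>0$ such that the following holds whenever $B$ is large enough and $d\ge B^3$. Suppose a randomized algorithm with a local oracle finds an $\eps$-local mixed equilibrium with probability at least $1/10$ for every $f:\R^d\times\R^d\to[-b,b]$ with $L$-Lipschitz Hessian. Then it makes at least $\exp(cB/\log^{42}B)$ queries in the worst case.
\end{theorem}

\begin{theorem}[First-order equilibria under constraints]\label{thm:first}
Fix $b,L_1,L_2>0$ in the setting of Section \ref{sec:def1}, and let $\eps$ be small. The constants below depend only on $b,L_1,L_2$.
\begin{enumerate}
\item[(a)] For all $d$, $X$ and $Y$, a deterministic algorithm finds a first-order $\eps$-local mixed equilibrium with $\exp(O(\eps^{-2}\log(1/\eps)))$ evaluations of $f$ and $\nabla f$. In its output, $\mu$ is a point mass.
\item[(b)] There is a cube $X=Y$ of dimension $O(\eps^{-6})$ on which every randomized algorithm with a local oracle and success probability at least $1/10$ needs $\exp(\Omega(\eps^{-2}))$ queries.
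\end{enumerate}
\end{theorem}

\section{Technical overview}

In this section $\eps=L=1$, so that $|f|\le B$.

\subsection{Finding an equilibrium without a potential function}

\paragraph{Obstacle 1:}
Each player's local improvements can undo the other's. The natural potential $\max_yf(\mu,y)$ cannot be evaluated, and a lower bound on it may rise every time the max-player discovers a new point.

\paragraph{Idea 1:}
We try to prove a false statement by induction, and find an equilibrium where the proof fails. For a small constant $\gamma$, statement $k$ is: \emph{given any $\mu$, we can find $y$ with $f(\mu,y)\ge-B+k\gamma$.} It is trivial for $k=0$ and false for $k>2B/\gamma$.

To pass from $k-1$ to $k$, we confine the min-player to small perturbations $\mu'$ of $\mu$. Her problem is then convex, up to a small Taylor error. The max-player builds a mixture $\nu$ using local moves and the procedure for statement $k-1$. When neither helps any more, $f(\mu',\nu)$ is at least about $-B+(k-1)\gamma$. If the perturbation gained the min-player $2\gamma$, then some atom of $\nu$ proves statement $k$ for $\mu$. If it did not, both players are locally optimal.

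\paragraph{Obstacle 2:}
The recursion has depth $\Theta(B)$. Losing a factor $d$ per level, in the number of calls or in the number of atoms, would cost $d^{\Theta(B)}$.

\paragraph{Idea 2:}
We describe a perturbation by its matrix of first and second moments and regularize with the matrix entropy. Each call then makes only $\poly(B)\log d$ recursive calls, and $(\log d)^k\le k!\,d$. Resampling before each call keeps the supports small.

The inner loop is a Frank--Wolfe version of the double oracle method \cite{MGB}, smoothed as in \cite{Nes}. The tree of nested loops is reminiscent of the swap regret algorithms of \cite{DDFG,PR}, which produce correlated rather than independent strategies.

\subsection{Forcing the players to count}

\paragraph{Obstacle 3:}
Lower bounds for minimization hide a chain of coordinates which must be discovered one at a time \cite{CDHS}. Each discovery uses up a unit of the range of $f$. We need a chain of length $2^T$ with range about $T$. In the game where the larger number wins, the players overtake each other indefinitely within a bounded range; related games give lower bounds for best-response methods \cite{HK,ZS}. However, a player who spreads her mass over many numbers makes the opponent's gradient small in every direction.

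\paragraph{Idea 3:}
We play this game at $T+1$ resolutions at once, and link them as in a binary counter. If both players are concentrated on the number $t$ at one resolution, they are confined to $\{2t,2t+1\}$ at the next. With only two choices, spreading is no longer possible, and the players must concentrate again. At the finest resolution a concentrated player wants to add one. So there is no equilibrium until the counter overflows.

\paragraph{Obstacle 4:}
Hidden coordinates are usually linear functions of $x$, and an unbounded penalty keeps $x$ from escaping to infinity. Our function must be bounded on all of $\R^d$.

\paragraph{Idea 4:}
We use random trigonometric polynomials as the hidden coordinates. The Hessian of such a polynomial is a Gaussian matrix shifted by its value, a structure familiar from spin glasses \cite{ABC,Sub}. A significant incentive to raise a hidden coordinate therefore creates negative curvature in $x$.

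\section{Discussions and limitations}

\subsection{How does local mixed equilibrium compare to previous models?}

The greedy adversarial equilibrium \cite{MV} and the smooth algorithmic adversaries of \cite{FJNR} model sequential play, where the max-player responds to each deviation. Our model is simultaneous, so it is not formally comparable with them. They admit algorithms polynomial in $1/\eps$. Theorem \ref{thm:lower} shows that such a guarantee is impossible for the standard second-order conditions, even if existence is secured by mixing.

The $\Phi$-equilibria of \cite{CDLWZ} and the smoothed local equilibria of \cite{HSZ} apply to general games. The former are correlated, and their efficient algorithms cover prescribed families of deviations. We allow a different local deviation at every atom.

Mixed strategies for GANs were studied in \cite{AGLMZ}, and gradient flows on mixed strategies in \cite{DJMRB}. Our first-order condition says that the pair is nearly stationary for such a transport flow. The guarantee in Theorem \ref{thm:upper}(a) is the max-player's half of the resource-bounded Nash equilibrium of \cite{OSGPG}. The idea of mixing is thus not new; our contribution is the algorithm and the matching lower bounds.

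\subsection{Applicability and limitations of our results}

We count oracle calls. Between calls, the algorithm draws samples, diagonalizes matrices, and solves explicit convex programs in $O(d^2)$ variables. We treat these operations as exact and do not analyze bit complexity. The constants are far from practical. Unlike \cite{MV}, we use derivatives in $x$ as well as in $y$.

The upper and lower bounds differ by logarithmic factors in the exponent. For well-supported equilibria the gap is larger: the exponent lies between $\tilde\Omega(B)$ and $\tilde O(B^4)$.

\section{The full algorithm}\label{sec:alg}

\paragraph{Normalization.}
Replacing $f(z)$ by $\sqrt L\,\eps^{-3/2}f(\sqrt{\eps/L}\,z)$ reduces to the case $\eps=L=1$ and $|f|\le B$, with the same residuals. We assume this here and in Section \ref{sec:upper}, and $D$ denotes the rescaled radius. For a unit vector $u$, the values $f(z\pm u)$ differ from their second-order Taylor polynomials at $z$ by at most $1/6$. Adding and subtracting the two expansions gives
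\begin{equation}\label{eq:bounds}
\|\nabla f\|\le5B,\qquad\|\nabla^2f\|\le5B .
\end{equation}
The parameters $r,\gamma,\delta,\tau,\eta,n,k_{\max}$ are set in Section \ref{sec:constants}. If no map $\mathcal A$ is given, take $\mathcal A\equiv0$ and $D=0$.

\paragraph{Perturbations.}
Let $\mathcal Z$ be the set of positive semidefinite matrices $Z$ of order $d+1$ with top left entry $1$ and $\tr Z\le1+r^2$. Each has the form
\[
Z=\begin{pmatrix}1&a^\top\\a&\Sigma+aa^\top\end{pmatrix},\qquad \Sigma\succeq0,\quad\|a\|^2+\tr\Sigma\le r^2 .
\]
Let $\Sigma=\sum_i\lambda_iv_iv_i^\top$ be an eigendecomposition. Let the random vector $h_Z$ take each of the values $a\pm\sqrt{\tr\Sigma}\,v_i$ with probability $\lambda_i/(2\tr\Sigma)$, or $h_Z=a$ if $\Sigma=0$. Then $Z$ is the second moment matrix of $(1,h_Z)$, and
\begin{equation}\label{eq:h}
\|h_Z\|\le2r,\qquad\E\|h_Z\|^2\le r^2 .
\end{equation}

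\paragraph{The local response.}
Define
\[
A(x,y)=\begin{pmatrix}f(x,y)&\frac12\nabla_xf(x,y)^\top\\ \frac12\nabla_xf(x,y)&\frac12\nabla_x^2f(x,y)\end{pmatrix}.
\]
Then $\|A(x,y)\|\le5B$ by \eqref{eq:bounds}. Moreover, $\langle A(x,y),Z\rangle$ is the expectation of the second-order Taylor polynomial of $f(\cdot,y)$ at $x$, evaluated at $x+h_Z$.

For $Z\in\mathcal Z$ let $\hat Z=\operatorname{diag}(Z/2,\,1-\tr Z/2)$ and $\omega(Z)=\tr(\hat Z\log\hat Z)$. Since $\hat Z\succeq0$ has trace one, $\omega(Z)\in[-\log(d+2),0]$. Given $\mu$ and $\nu$, put
\begin{equation}\label{eq:response}
\begin{gathered}
Z_x=\argmin_{Z\in\mathcal Z}\big\{\langle A(x,\nu),Z\rangle+\tau\omega(Z)\big\},\\
\mu'=\text{the law of }x+h_{Z_x}\text{ for }x\sim\mu,\qquad V(y)=\E_{x\sim\mu}\langle A(x,y),Z_x\rangle .
\end{gathered}
\end{equation}
The function $V$ is our model for $f(\mu',\cdot)$.

\paragraph{Algorithm 1.}
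Run $\Solve(k_{\max},[0])$, and report failure if this call returns. The call $\Solve(0,\mu)$ returns the point $0$. For $k\ge1$, the call $\Solve(k,\mu)$ sets $\nu\leftarrow[0]$ and repeats the following \emph{round}.
\begin{enumerate}
\item Compute $\mu'$ and $V$ from $\mu$ and $\nu$ by \eqref{eq:response}.
\item Let $\hat\mu$ be the empirical distribution of $n$ fresh samples from $\mu'$. Set $y'\leftarrow\Solve(k-1,\hat\mu)$.
\item Form a list of \emph{candidates}. It contains $y'$, the point $\mathcal A(\mu',\nu)$, and, for each atom $y$ of $\nu$, the points
\[
y,\qquad y+\frac{u_y}{25B},\qquad y\pm\frac{v_y}2 .
\]
Here $u_y$ is a unit vector in the direction of $\nabla_yf(\mu',y)$, arbitrary if this gradient is zero, and $v_y$ is a unit eigenvector for the largest eigenvalue of $\nabla^2_yf(\mu',y)$.
\item If some candidate $y^+$ has $V(y^+)\ge V(\nu)+\delta$, set $\nu\leftarrow(1-\eta)\nu+\eta[y^+]$ and begin a new round.
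\item Otherwise, if $f(\mu,\nu)>V(\nu)+2\gamma$, return an atom $y$ of $\nu$ which maximizes $f(\mu,y)$.
\item Otherwise, halt the entire algorithm and output $(\mu',\nu)$.
\end{enumerate}

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

\subsection{Setting constants and notation}\label{sec:constants}

We set
\[
r=10^{-2},\quad\gamma=10^{-5},\quad\delta=\frac\gamma{10B},\quad\tau=\frac\delta{\log(d+2)},\quad\eta=\frac{\tau\delta}{400B^2},
\]
\[
N=\Big\lceil\frac{6B}{\eta\delta}\Big\rceil+1=O(B^6\log(d+2)),\qquad k_{\max}=\Big\lceil\frac{2B}\gamma\Big\rceil+1,\qquad D'=D+k_{\max}N,
\]
\[
n=\Big\lceil\frac{32B^2}{\gamma^2}\Big(d\log\big(1+80BD'/\gamma\big)+\log\big(40N^{k_{\max}}\big)\Big)\Big\rceil .
\]

\subsection{Proof outline}

Lemma \ref{lem:rounds} bounds the number of rounds in one call. Lemma \ref{lem:halt} shows that the top call is unlikely to return, so that some call reaches Step 6. Lemmas \ref{lem:max} and \ref{lem:min} show that both players are locally optimal at that moment. We first compare the model $V$ with the true payoff.

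\begin{lemma}[Model error]\label{lem:model}
For any matrices $Z_x\in\mathcal Z$, with $\mu'$ and $V$ defined from them as in \eqref{eq:response}, the function $f(\mu',\cdot)-V$ is bounded by $r^3/3$ and is $r^2$-Lipschitz.
\end{lemma}

\begin{proof}
With $x\sim\mu$ and $h=h_{Z_x}$, Taylor's formula gives
\[
f(\mu',y)-V(y)=\E\int_0^1(1-t)\,h^\top\big(\nabla_x^2f(x+th,y)-\nabla_x^2f(x,y)\big)h\,\mathrm dt .
\]
The matrix in parentheses has norm at most $t\|h\|$ and is $2$-Lipschitz in $y$. So the left side is at most $\E\|h\|^3/6$ in absolute value and has Lipschitz constant at most $\E\|h\|^2$. Now use \eqref{eq:h}.
\end{proof}

\subsection{The algorithm reaches Step 6}

\begin{lemma}[Number of rounds]\label{lem:rounds}
Every call of $\Solve$ has at most $N$ rounds.
\end{lemma}

\begin{proof}
Fix the input $\mu$ and consider
\[
\Phi(\nu)=\E_{x\sim\mu}\min_{Z\in\mathcal Z}\big\{\langle A(x,\nu),Z\rangle+\tau\omega(Z)\big\}.
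\]
The zero perturbation shows $\Phi\le B$. Lemma \ref{lem:model} shows $\Phi\ge-B-r^3/3-\delta\ge-2B$.

The quantum Pinsker inequality \cite{Wat} states that the relative entropy of two density matrices is at least half the square of the trace norm of their difference. Equivalently, $\tr(\hat Z\log\hat Z)$ is $1$-strongly convex in $\hat Z$ for the trace norm. Hence $\omega$ is $\frac14$-strongly convex, and the objective in \eqref{eq:response} exceeds its minimum by at least $\frac\tau8\|Z-Z_x\|_1^2$.

An update in Step 4 adds $\langle A_x^+,Z\rangle$ to this objective, where $A_x^+=\eta(A(x,y^+)-A(x,\nu))$ has norm at most $10B\eta$. So the minimum grows by at least
\[
\langle A^+_x,Z_x\rangle+\min_{t\ge0}\Big(\frac\tau8t^2-10B\eta t\Big)=\langle A^+_x,Z_x\rangle-\frac{200B^2\eta^2}\tau=\langle A^+_x,Z_x\rangle-\frac{\eta\delta}2 .
\]
Also $\E_x\langle A_x^+,Z_x\rangle=\eta(V(y^+)-V(\nu))\ge\eta\delta$. Each update therefore raises $\Phi$ by at least $\eta\delta/2$, and there are at most $6B/(\eta\delta)$ updates.
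\end{proof}

\begin{lemma}[Halting]\label{lem:halt}
With probability at least $9/10$, Algorithm 1 halts in Step 6.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:rounds}, the whole algorithm has at most $2N^{k_{\max}}$ rounds. Every candidate is returned by a recursive call, or has norm at most $D$, or is within distance $1$ of a current atom. By induction, $\Solve(k,\cdot)$ only returns points of norm at most $D+kN\le D'$.

We claim that with probability at least $9/10$, in every round,
\begin{equation}\label{eq:sample}
|f(\hat\mu,y)-f(\mu',y)|\le\gamma/2\qquad\text{whenever }\|y\|\le D' .
\end{equation}
The difference is $10B$-Lipschitz in $y$. So it suffices to bound it by $\gamma/4$ on a $\gamma/(40B)$-net of the ball, which can be chosen with at most $(1+80BD'/\gamma)^d$ points. Conditionally on the past, Hoeffding's inequality bounds the failure probability at one point by $2\exp(-n\gamma^2/(32B^2))$. The claim follows from a union bound and the choice of $n$.

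Assume \eqref{eq:sample}. We show by induction on $k$ that if $\Solve(k,\mu)$ returns $y$, then $f(\mu,y)\ge-B+k\gamma$. This is clear for $k=0$. For $k\ge1$, in the last round the test in Step 4 failed and the test in Step 5 succeeded. Using Lemma \ref{lem:model} and \eqref{eq:sample},
\begin{align*}
f(\mu,y)\ge f(\mu,\nu)&>V(\nu)+2\gamma>V(y')-\delta+2\gamma\\
&\ge f(\hat\mu,y')-\frac{r^3}3-\frac\gamma2-\delta+2\gamma\ge f(\hat\mu,y')+\gamma .
\end{align*}
This completes the induction. Since $-B+k_{\max}\gamma>B$, the top call cannot return. As the algorithm terminates, it must do so in Step 6.
\end{proof}

\subsection{$\nu$ is locally optimal for the max-player}

\begin{lemma}\label{lem:max}
The output of Step 6 satisfies $\E_{y\sim\nu}\res(-f(\mu',\cdot),y)\le1$.
\end{lemma}

\begin{proof}
Let $\psi=f(\mu',\cdot)$. Draw $y\sim\nu$, and let $\tilde y$ be any candidate, chosen depending on $y$ and possibly at random. The test in Step 4 failed, so $\E[V(\tilde y)-V(y)]\le\delta$. By Lemma \ref{lem:model},
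\begin{equation}\label{eq:gain}
\E[\psi(\tilde y)-\psi(y)]\le\delta+r^2\,\E\|\tilde y-y\| .
\end{equation}

First take $\tilde y=y+u_y/(25B)$. By \eqref{eq:bounds}, $\psi(\tilde y)-\psi(y)\ge(\|\nabla\psi(y)\|-0.1)/(25B)$. Then \eqref{eq:gain} gives $\E\|\nabla\psi(y)\|\le0.1+25B\delta+r^2<1/2$.

Next let $\lambda(y)=\max\{0,\lambda_{\max}(\nabla^2\psi(y))\}$. Take $\tilde y=y\pm v_y/2$ with a uniformly random sign if $\lambda(y)>0$, and $\tilde y=y$ otherwise. The linear terms cancel, so the expected gain at $y$ is at least $\lambda(y)/8-1/48$. Then \eqref{eq:gain} gives $\E\lambda(y)\le1/6+8\delta+4r^2<1/2$.

The residual is at most $\|\nabla\psi(y)\|+\lambda(y)$, which proves the lemma.
\end{proof}

\subsection{$\mu'$ is locally optimal for the min-player}

\begin{lemma}\label{lem:min}
The output of Step 6 satisfies $\E_{x'\sim\mu'}\res(f(\cdot,\nu),x')\le1$.
\end{lemma}

\begin{proof}
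Let $\psi=f(\cdot,\nu)$. Fix an atom $x$ of $\mu$, and put $g=\nabla\psi(x)$, $H=\nabla^2\psi(x)$ and $t(h)=\langle g,h\rangle+\frac12h^\top Hh$. Let $h^*$ minimize $t$ on the ball of radius $r$. By the optimality conditions for the trust region problem \cite{MS}, there is $\Lambda\ge0$ with
\[
\tilde H:=H+\Lambda I\succeq0,\qquad\tilde Hh^*=-g,\qquad\Lambda\|h^*\|^2=\Lambda r^2 .
\]
Completing the square gives, for every $h\in\R^d$,
\begin{equation}\label{eq:square}
t(h)-t(h^*)=\tfrac12(h-h^*)^\top\tilde H(h-h^*)+\tfrac\Lambda2(r^2-\|h\|^2).
\end{equation}

Now let $h=h_{Z_x}$. Compare $Z_x$ with the matrix in $\mathcal Z$ that represents the deterministic perturbation $h^*$. Since $\tau\omega$ varies by at most $\delta$, we get $\E_ht(h)\le t(h^*)+\delta$. Apply \eqref{eq:square} to this random $h$, using \eqref{eq:h}, and also to the vector $0$. This gives
\[
\E_h(h-h^*)^\top\tilde H(h-h^*)\le2\delta,\qquad\tfrac12\Lambda r^2\le-t(h^*)\le\delta-\E_ht(h).
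\]
The average of $-\E_ht(h)$ over $x\sim\mu$ is $f(\mu,\nu)-V(\nu)$. This is at most $2\gamma$, because the test in Step 5 failed. Since $\|\tilde H\|\le5B+\Lambda$, we conclude that
\[
\E\Lambda\le\frac{2(2\gamma+\delta)}{r^2}\le0.41,\qquad\E\|\tilde H(h-h^*)\|\le\sqrt{2\delta(5B+\E\Lambda)}\le0.01 .
\]
Finally, $g+Hh=\tilde H(h-h^*)-\Lambda h$, and the Hessian of $\psi$ is $1$-Lipschitz. Therefore
\[
\|\nabla\psi(x+h)\|\le\|\tilde H(h-h^*)\|+\Lambda\|h\|+\tfrac12\|h\|^2,\qquad-\lambda_{\min}(\nabla^2\psi(x+h))\le\Lambda+\|h\| .
\]
The sum of the two right sides has expectation at most $0.01+0.41r+r^2/2+0.41+r<1$.
\end{proof}

\subsection{Concluding the proof of Theorem \ref{thm:upper}}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
\textbf{Correctness and cost.} By Lemmas \ref{lem:halt}, \ref{lem:max} and \ref{lem:min}, with probability at least $9/10$ the algorithm outputs a local mixed equilibrium. In every round, $\mu$ has at most $n$ atoms, $\mu'$ at most $2dn$, and $\nu$ at most $N$. A round thus makes $O(dnN)$ evaluations outside its recursive call, and the total is $O(dnN^{k_{\max}+1})$. We have $k_{\max}=O(B)$ and $\log^k(d+2)\le k!\,(d+2)$ for all $k$. So the total is at most $\poly(d)\exp(O(B\log B))\log(2+D)$.

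\medskip\noindent
\textbf{Part (a).} The point $y=\mathcal A(\mu',\nu)$ was a candidate in the last round. By Lemma \ref{lem:model}, $f(\mu',y)\le f(\mu',\nu)+\delta+2r^3/3\le f(\mu',\nu)+1$. Undoing the normalization gives the claim.

\medskip\noindent
\textbf{Part (b).} Let $\kappa=1/(40B)$, and run the algorithm on the normalized function with accuracy $\kappa^2$ in place of $1$. This replaces $B$ by $B/\kappa^3=O(B^4)$. Measured at accuracy $1$, the expected residuals of the output are at most $\kappa$. Delete the atoms with residual above $1/2$ and renormalize. By Markov's inequality, each strategy changes by at most $2\kappa$ in total variation. By \eqref{eq:bounds}, each remaining residual grows by at most $20B\kappa=1/2$.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

We first construct a game $F$ in exponentially many coordinates and locate its equilibria. We then hide these coordinates in a space of polynomial dimension.

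\subsection{The counter game}

Let $\sigma(t)=140\int_0^tu^3(1-u)^3\,\mathrm du$ on $[0,1]$, extended by $0$ to the left and by $1$ to the right. This function is $C^3$ and nondecreasing. It satisfies $\sigma'\le C\sigma^{3/4}$ everywhere, and $\sigma'\ge0.9$ on $[\frac14,\frac34]$. Put
\[
\alpha(t)=\sigma(t-1),\qquad\phi(t)=\sigma\Big(\frac{4-t}8\Big),\qquad\rho(t)=\int_t^\infty\sigma(-u-1)\,\mathrm du .
\]
Thus $\alpha$ rises from $0$ to $1$ on $[1,2]$. The function $\phi$ falls from $1$ to $0$ on $[-4,4]$, with $\phi'\le-0.1$ on $[-2,2]$. The function $\rho$ is nonincreasing, vanishes on $[-1,\infty)$, and has slope $-1$ on $(-\infty,-2]$.

Fix a large integer $T$, and let $\mathcal V=\{(k,c):0\le k\le T,\ 1\le c\le2^k\}$. The index $(k,c)$ has \emph{level} $k$ and \emph{time} $c\,2^{T-k}$. The players choose $p,q\in\R^{\mathcal V}$, and $p_k$ denotes the part of $p$ at level $k$.

For each $v\in\mathcal V$, toss an independent coin with heads probability $\alpha(p_v)$. The min-player's \emph{position} $I_k$ is the largest $c$ for which the coin $(k,c)$ shows heads, or $0$ if there is none. Define $J_k$ from $q$ in the same way, with independent coins. We use the conventions $I_{-1}=J_{-1}=0$ and $I_{T+1}=J_{T+1}=\infty$, and we set $\phi(p_{k,c})=0$ if $(k,c)\notin\mathcal V$. Let
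\begin{align*}
G_k(p,q)=\E\Big[&\,400\cdot\one\{I_k<J_k\}+400\cdot\one\{I_k<2J_{k-1}\}\\
&+\phi(p_{k,J_k})+\phi(p_{k,2J_{k-1}})+\one\{J_{k+1}\ge2I_k+2\}\,\phi(p_{k,I_k+1})\Big]+\sum_{c=1}^{2^k}\rho(p_{k,c}),
\end{align*}
and define
\[
F_k(p,q)=G_k(p,q)-G_k(q,p),\qquad F=\sum_{k=0}^TF_k .
\]
The two terms of weight $400$ are \emph{penalties} for being behind. The three terms containing $\phi$ are \emph{hints}, each of which rewards raising one coordinate. The third hint is the carry of the counter, and at level $T$ it is always on. Since $F(q,p)=-F(p,q)$, the players are symmetric.

Suppose $q$ is drawn from a distribution $Q$, and write $\Pr_p$ for probability over the coins of a fixed $p$. The expectation defining $F$ is affine in each heads probability. Hence
\begin{equation}\label{eq:partial}
\frac{\partial F(p,Q)}{\partial p_{k,c}}=\phi'(p_{k,c})\,w_{k,c}+\alpha'(p_{k,c})\,\Delta_{k,c}\prod_{c'>c}\big(1-\alpha(p_{k,c'})\big)+\rho'(p_{k,c}).
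\end{equation}
Here
\[
w_{k,c}=\Pr[J_k=c]+\Pr[2J_{k-1}=c]+\Pr\nolimits_p[I_k=c-1]\cdot\Pr[J_{k+1}\ge2c],
\]
and $\Delta_{k,c}$ is the expected change in the integrand of $F$ when $I_k$ jumps to $c$ from the position determined by the coins below $c$.

The position $I_k$ occurs in at most four penalties of $F$ and at most four hints: one hint of the min-player and three of the max-player. So $|\Delta_{k,c}|\le C$. Each penalty, taken with its sign in $F$, is nonincreasing in $I_k$. The jump removes a penalty of the min-player if $J_k=c$, and another if $2J_{k-1}=c$. It imposes a penalty on the max-player if $J_k=c-1$. Therefore
\begin{equation}\label{eq:jump}
\Delta_{k,c}\le4-400\,\theta_{k,c},\qquad\theta_{k,c}:=\Pr[J_k=c]+\Pr[2J_{k-1}=c]+\Pr[J_k=c-1].
\end{equation}

\subsection{There is no equilibrium before the counter overflows}

Let $P,Q$ be distributions on $\R^{\mathcal V}$. Call an atom $p$ of $P$ \emph{stable} if every partial derivative of $F(\cdot,Q)$ at $p$ is at least $-10^{-4}$. Define stable atoms of $Q$ in the same way, using $F(\cdot,P)$.

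\begin{lemma}[Following a hint]\label{lem:pull}
If $p$ is stable, $w_{k,c}\ge1/200$ and $\theta_{k,c}\ge1/100$, then $\Pr_p[I_k\ge c]=1$.
\end{lemma}

\begin{proof}
By \eqref{eq:jump}, all three terms in \eqref{eq:partial} are nonpositive. If $p_{k,c}\le-2$, the third is $-1$. If $|p_{k,c}|\le2$, the first is at most $-1/2000$. Both cases contradict stability. So $p_{k,c}>2$, and the coin $(k,c)$ always shows heads.
\end{proof}

\begin{lemma}[Overflow]\label{lem:overflow}
Suppose the stable atoms have mass at least $0.99$ under each of $P$ and $Q$. Then
\[
\Pr_{p\sim P}[p_{0,1}>1]\ge0.1\qquad\text{or}\qquad\Pr_{q\sim Q}[q_{0,1}>1]\ge0.1 .
\]
\end{lemma}

\begin{proof}
Draw $p\sim P$ and $q\sim Q$ independently. Call level $k$ \emph{concentrated} if there is an integer $0\le t<2^k$ with $\Pr[I_k=t]\ge0.9$ and $\Pr[J_k=t]\ge0.9$. If the conclusion fails, level $0$ is concentrated with $t=0$. We show that if level $k$ is concentrated, then $k<T$ and level $k+1$ is concentrated. This is a contradiction.

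\emph{Little mass lies above $2t+1$.} Some stable $p$ has $\Pr_p[I_k=t]\ge1/2$, since otherwise $\Pr[I_k=t]\le0.51$. Suppose that $\Pr[J_{k+1}\ge2t+2]\ge0.01$. For this $p$ we then have $w_{k,t+1}\ge1/200$ and $\theta_{k,t+1}\ge0.9$. Lemma \ref{lem:pull} gives $\Pr_p[I_k\ge t+1]=1$, which is impossible. By symmetry,
\begin{equation}\label{eq:above}
\Pr[J_{k+1}\ge2t+2]<0.01\qquad\text{and}\qquad\Pr[I_{k+1}\ge2t+2]<0.01 .
\end{equation}
As $J_{T+1}=\infty$, this shows $k<T$.

\emph{Little mass lies below $2t$.} If $t\ge1$, then $w_{k+1,2t}$ and $\theta_{k+1,2t}$ are at least $\Pr[2J_k=2t]\ge0.9$. So every stable $p$ has $I_{k+1}\ge2t$ with probability one. This is also true, trivially, if $t=0$. By \eqref{eq:above}, $\Pr[I_{k+1}\in\{2t,2t+1\}]\ge0.98$, and the same holds for $J_{k+1}$.

\emph{The players agree.} Suppose $\Pr[J_{k+1}=2t+1]\ge0.01$. By Lemma \ref{lem:pull}, every stable $p$ has $I_{k+1}\ge2t+1$ with probability one. By \eqref{eq:above}, $\Pr[I_{k+1}=2t+1]\ge0.98$. Exchanging the players now gives $\Pr[J_{k+1}=2t+1]\ge0.98$. The same conclusion follows if $\Pr[I_{k+1}=2t+1]\ge0.01$. In the remaining case, each position equals $2t$ with probability at least $0.97$. Since $2t+1<2^{k+1}$, level $k+1$ is concentrated in all cases.
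\end{proof}

\subsection{Properties of $F$}

For $s\ge1$, call $p$ \emph{$s$-sparse} if each level has at most $s$ indices $v$ with $|p_v|\ge1$.

\begin{lemma}\label{lem:props}
\begin{enumerate}
\item[(i)] If $p,q$ are $s$-sparse and $j\in\{1,2,3\}$, the absolute values of the $j$-th order partial derivatives of $F_k$ at $(p,q)$ sum to at most $Cs^j$.
\item[(ii)] If $p$ is $s$-sparse, then $\langle\nabla_{p_k}F(p,Q),p_k\rangle\ge-Cs^{1/4}$ for every $Q$ and $k$.
\item[(iii)] Let $i\ge1$. On the open set where $|p_v|,|q_v|<1$ for all $v$ of time at least $i$, the function $F$ does not depend on the coordinates of time greater than $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Both $\alpha$ and $\rho$ vanish on $(-1,1)$. Near $(p,q)$, the function $F_k$ therefore depends on only $O(s)$ coordinates. These are the coordinates of absolute value at least $1$ at levels $k-1,k,k+1$, and those named by a hint for a possible position. Each partial derivative of order $1$, $2$ or $3$ is bounded by a constant. Indeed, the expectation is affine in each heads probability, its integrand is a sum of ten bounded terms, and $\alpha,\phi,\rho$ have bounded derivatives of these orders.

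(ii) Multiply \eqref{eq:partial} by $p_{k,c}$ and sum over $c$. The third terms are nonnegative. The first terms sum to at least $-C$, because $|t\phi'(t)|\le C$ and $\sum_cw_{k,c}\le3$. Since $|t\alpha'(t)|\le C\alpha(t)^{3/4}$, the second term for $c$ has absolute value at most
\[
C\Big(\alpha(p_{k,c})\prod_{c'>c}\big(1-\alpha(p_{k,c'})\big)\Big)^{3/4}=C\Pr\nolimits_p[I_k=c]^{3/4}.
\]
At most $s$ of these probabilities are nonzero. By H\"older's inequality, their $3/4$ powers sum to at most $s^{1/4}$.

(iii) On this set, the coins of time at least $i$ show tails and their $\rho$ terms vanish. So every position has time at most $i-1$, where position $0$ has time $0$. The first two hints name indices with the same time as $J_k$ or $J_{k-1}$. For $k<T$, the third hint is on only if the index it names has time at most that of $J_{k+1}$. For $k=T$, it names an index of time $I_T+1\le i$. The max-player's hints are symmetric.
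\end{proof}

\subsection{Hiding the coordinates}\label{sec:hide}

Let $m=T^2$, and write $x=(x_0,\dots,x_T)$ with $x_k\in\R^m$. Let $U_v$, for $v\in\mathcal V$, be independent random smooth functions on $\R^m$, and let $1\le R\le T^{1/4}$. Define
\begin{equation}\label{eq:hard}
p_{k,c}(x)=R\,U_{k,c}(x_k),\qquad f(x,y)=F(p(x),p(y)).
\end{equation}
Say that $(\mu,\nu)$ \emph{overflows} if $\mu$ or $\nu$ gives mass at least $0.1$ to the set $\{x:p_{0,1}(x)>1\}$. The next lemma is the standard argument for hidden chains, as in \cite{CDHS}.

\begin{lemma}[Overflow takes many queries]\label{lem:hide}
Suppose that $\Pr[R|U_v(z)|\ge1]\le2e^{-m/(2R^2)}$ for every $v$ and every feasible value $z$ of a block. For large $T$, a randomized algorithm which makes fewer than $2^T$ queries to a local oracle for $f$ outputs an overflowing pair with probability at most $0.01$.
\end{lemma}

\begin{proof}
Pad the algorithm to $2^T-1$ queries. Then add a last query, drawn from the product of its two output distributions. Let $f_i$ be obtained from $f$ by replacing every $U_v$ of time greater than $i$ by zero. Consider the modified run in which query $i$ is answered using $f_i$; the algorithm may continue arbitrarily if the answers are inconsistent.

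In this run, query $i$ is independent of all $U_v$ of time at least $i$. Let $\mathcal E$ be the event that, for each $i\le2^T$, query $i$ is a point $(x,y)$ with $|p_v(x)|,|p_v(y)|<1$ for all $v$ of time at least $i$. Since $|\mathcal V|\le2^{T+1}$ and $m/R^2\ge T^{3/2}$, a union bound gives $\Pr[\mathcal E]\ge1-2^{2T+3}e^{-T^{3/2}/2}\ge0.999$.

On $\mathcal E$, Lemma \ref{lem:props}(iii) shows that $f=f_i$ near query $i$. By induction, the modified run then equals the true run. The index $(0,1)$ has time $2^T$. So in the true run, the last query has $p_{0,1}(x)>1$ or $p_{0,1}(y)>1$ with probability at most $0.001$. Given an overflowing output, this happens with probability at least $0.1$. The lemma follows.
\end{proof}

\subsection{A bounded embedding}

For Theorem \ref{thm:lower} we take the $U_v$ to be independent copies of
\[
U(z)=\frac1{\sqrt{m2^m}}\sum_{\chi\in\{\pm1\}^m}\big(\xi_\chi\cos\langle\chi,z\rangle+\xi'_\chi\sin\langle\chi,z\rangle\big),
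\]
where all coefficients are independent standard Gaussians. For fixed $z$ we have $U(z)\sim N(0,1/m)$, so Lemma \ref{lem:hide} applies. For each coordinate $a$,
\begin{equation}\label{eq:shift}
\partial_aU(z)=U\big(z+\tfrac\pi2e_a\big),\qquad\partial_a^2U(z)=-U(z).
\end{equation}
In particular, the matrix $M_v(z)=\nabla^2U_v(z)+U_v(z)I$ has zero diagonal.

\begin{lemma}[Uniform regularity]\label{lem:field}
Let $K=C_0\sqrt{\log m}$ for a large absolute constant $C_0$, and let $s=\lceil R^2K^2\rceil$. For large $T$, with probability at least $0.99$ the following hold for all $z\in\R^m$ and all $v\ne v'$.
\begin{enumerate}
\item[(i)] $\|\nabla^jU_v(z)\|\le K$ for $j=0,1,2,3$.
\item[(ii)] At most $s$ indices $v$ have $R|U_v(z)|\ge1$.
\item[(iii)] $\langle M_v(z),M_v(z)\rangle\ge m/2$ and $|\langle M_v(z),M_{v'}(z)\rangle|\le m^{3/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions are $2\pi$-periodic in each coordinate. Let $\Gamma$ be the grid of spacing $2\pi/m^3$ on the torus. It has $m^{3m}$ points, and every point is within $\ell_1$ distance $\pi/m^2$ of it. We show that each part fails with probability tending to zero.

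(i) For unit vectors $u_1,\dots,u_j$, the variable $\nabla^jU(z)[u_1,\dots,u_j]$ is a centered Gaussian with variance $m^{-1}\E_\chi\prod_i\langle\chi,u_i\rangle^2$. This is at most $15/m$, by H\"older's inequality and $\E_\chi\langle\chi,u\rangle^6\le15$. So the variable exceeds $K/2$ in absolute value with probability at most $2e^{-mK^2/120}$.

Fix a $\frac1{10}$-net of the unit sphere with at most $21^m$ points. There are $e^{O(m\log m)}$ choices of $v$, of $j$, of $z\in\Gamma$, and of vectors in the net. For large $C_0$, with high probability all these values are at most $K/2$ in absolute value. Let $S=\sup_z\|\nabla^jU_v(z)\|$. By \eqref{eq:shift}, $\nabla^jU_v$ is $S$-Lipschitz for the $\ell_1$ norm. Rounding $z$ and the vectors gives $S\le K/2+(\pi/m^2+3/10)S$, so $S\le K$.

(ii) By (i), rounding $z$ to $\Gamma$ changes each $U_v$ by at most $1/(2R)$. At a fixed grid point, the probability that $s$ indices have $|U_v|\ge1/(2R)$ is at most
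\[
\big(2|\mathcal V|e^{-m/(8R^2)}\big)^s\le e^{-sm/(16R^2)}\le e^{-mK^2/16},
\]
where we used $m/R^2\ge T^{3/2}$. Take a union bound over $\Gamma$.

(iii) The products $\chi_a\chi_{a'}$ with $a<a'$ are orthonormal. So for fixed $z$, the entries above the diagonal of all the matrices $M_v(z)$ are independent $N(0,1/m)$ variables. The two inner products in (iii) have means $m-1$ and $0$. By Bernstein's inequality for subexponential variables \cite{Ver}, each deviates from its mean by more than $m^{3/4}/2$ with probability $e^{-\Omega(m^{3/2})}$. This survives a union bound over $\Gamma$ and $v,v'$. By (i), both inner products are $8K^2m$-Lipschitz in $z$, so rounding to $\Gamma$ changes them by less than $1$.
\end{proof}

Set $R=C_1K^3$ for a large absolute constant $C_1$. Then $R$, $K$ and $s$ are polylogarithmic in $T$, and $sRK=O(\log^6T)$.

\begin{lemma}[Curvature detects instability]\label{lem:transfer}
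Assume that the conclusions of Lemma \ref{lem:field} hold and that $T$ is large. Let $Q$ be the law of $p(y)$ for $y\sim\nu$. If $\nabla_x^2f(x,\nu)\succeq-I$, then every partial derivative of $F(\cdot,Q)$ at $p(x)$ is at least $-10^{-4}$.
\end{lemma}

\begin{proof}
Fix a level $k$. Write $p=p(x)$, $g=\nabla_{p_k}F(p,Q)$ and $M_c=M_{k,c}(x_k)$. By the chain rule, the diagonal block of $\nabla_x^2f(x,\nu)$ belonging to $x_k$ is
\[
W=R\sum_{c'}g_{c'}M_{c'}-\langle g,p_k\rangle I+E,\qquad E=R^2\sum_{c',c''}\frac{\partial^2F(p,Q)}{\partial p_{k,c'}\,\partial p_{k,c''}}\,\nabla U_{k,c'}\nabla U_{k,c''}^\top .
\]
Every vector $p(x)$ or $p(y)$ is $s$-sparse, and only $F_{k-1},F_k,F_{k+1}$ involve level $k$. So Lemma \ref{lem:props}(i), averaged over $Q$, gives $\|g\|_1\le Cs$ and $\|E\|_1\le C(sRK)^2$.

Suppose $g_c<0$, and test $W$ against $\Pi=I+M_c/(2K)$. We have $0\preceq\Pi\preceq2I$. Every $M_{c'}$ has trace zero, so $\tr\Pi=m$. Using $W\succeq-I$, Lemma \ref{lem:field}(iii) and Lemma \ref{lem:props}(ii),
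\begin{align*}
-m\le\langle\Pi,W\rangle&=\frac R{2K}\sum_{c'}g_{c'}\langle M_c,M_{c'}\rangle-m\langle g,p_k\rangle+\langle\Pi,E\rangle\\
&\le\frac R{2K}\Big(\frac m2g_c+Csm^{3/4}\Big)+Cms^{1/4}+C(sRK)^2 .
\end{align*}
Divide by $m$. The two terms with negative powers of $m$ tend to zero. For large $T$ we obtain
\[
-g_c\le\frac{4K}R\big(2+Cs^{1/4}\big)\le C\sqrt{K^3/R}=C/\sqrt{C_1}.
\]
The constant $C$ does not depend on $C_1$, so this is at most $10^{-4}$ for large $C_1$.
\end{proof}

\subsection{Concluding the proof of Theorem \ref{thm:lower}}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
\textbf{Parameters of the instance.} Assume the conclusions of Lemma \ref{lem:field}. Since $0\le\rho(t)\le|t|$ and $|p_v(x)|\le RK$, we have $|f|\le b_0:=CT\,sRK$. By Lemma \ref{lem:props}(i) and the chain rule, the third derivative of $F_k(p(x),p(y))$ has norm at most $C(sRK)^3$. This summand depends only on the blocks $k-1,k,k+1$ of $x$ and $y$. Writing $u^{(k)}$ for the restriction of a vector to these blocks,
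\[
|\nabla^3f[u_1,u_2,u_3]|\le C(sRK)^3\sum_k\|u_1^{(k)}\|\,\|u_2^{(k)}\|\,\|u_3^{(k)}\|\le3C(sRK)^3\|u_1\|\,\|u_2\|\,\|u_3\| .
\]
So the Hessian of $f$ is $L_0$-Lipschitz with $L_0:=C(sRK)^3$. Define $\eps_0$ by $\sqrt{L_0\eps_0}=1/100$. Then
\[
b_0\sqrt{L_0}\,\eps_0^{-3/2}=10^6\,b_0L_0^2\le C_2T\log^{42}T
\]
for an absolute constant $C_2\ge1$.

Given $B$, take the largest $T$ with $C_2T\log^{42}T\le B$. Then $T=\Omega(B/\log^{42}B)$, and the dimension $(T+1)T^2$ is at most $B^3\le d$. Add unused coordinates to reach dimension $d$. By the rescaling in Section \ref{sec:alg}, an algorithm for the parameters $(b,L,\eps)$ gives one for $(b_0,L_0,\eps_0)$ with the same number of queries.

\medskip\noindent
\textbf{Every equilibrium overflows.} Let $(\mu,\nu)$ be an $\eps_0$-local mixed equilibrium, and let $P,Q$ be the images of $\mu,\nu$ under the map $p$. By Markov's inequality, $\nabla^2_xf(x,\nu)\succeq-I$ with probability at least $0.99$ for $x\sim\mu$. By Lemma \ref{lem:transfer}, the stable atoms of $P$ have mass at least $0.99$. The same holds for $Q$, because $-f(\mu,\cdot)=f(\cdot,\mu)$. By Lemma \ref{lem:overflow}, $(\mu,\nu)$ overflows.

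\medskip\noindent
\textbf{Counting queries.} An algorithm with success probability $1/10$ therefore outputs an overflowing pair on the random instance with probability at least $0.099$. By Lemma \ref{lem:hide}, it needs at least $2^T$ queries.
\end{proof}

\section{Proof of Theorem \ref{thm:first}}

Replacing $f(z)$ by $L_2\eps^{-2}f(\eps z/L_2)$, and rescaling $X$ and $Y$, reduces to the case $\eps=L_2=1$. The bounds become
\begin{equation}\label{eq:norm1}
|f|\le bL_2/\eps^2,\qquad\|\nabla f\|\le L_1/\eps .
\end{equation}

\subsection{The algorithm}

\begin{proof}[Proof of part (a)]
Let $B_1=O(\eps^{-2})$ be the maximum of $2$ and the two bounds in \eqref{eq:norm1}. We run Algorithm 1 with
\[
r=0.1,\quad\gamma=0.02,\quad\delta=0.01,\quad\eta=\frac{\delta}{2B_1^2},\quad k_{\max}=\lceil2B_1/\gamma\rceil+1,
\]
and the following changes. Every input is a point mass $\mu=[x]$. In Step 1, let $h$ minimize $\langle\nabla_xf(x,\nu),h\rangle+\|h\|^2$ subject to $\|h\|\le r$ and $x+h\in X$. Put
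\[
\mu'=\hat\mu=[x+h],\qquad V(y)=f(x,y)+\langle\nabla_xf(x,y),h\rangle .
\]
No sampling is needed. The candidates are $y'$ and the points $y+(z_y-y)/4$, where $y$ is an atom of $\nu$ and $z_y\in Y$ attains the maximum defining $\res_1(-f(x,\cdot),y)$. Step 6 outputs $([x],\nu)$.

\medskip\noindent
\textbf{Rounds.} Let $\Phi(\nu)$ be $f(x,\nu)$ plus the minimum value in the definition of $h$. Then $\Phi\in[-2B_1,B_1]$. The objective is $2$-strongly convex, and an update changes its linear coefficient by at most $2B_1\eta$. As in Lemma \ref{lem:rounds}, each update raises $\Phi$ by at least $\eta\delta-B_1^2\eta^2=\eta\delta/2$. So each call has $O(B_1^3)$ rounds, and the algorithm makes $B_1^{O(B_1)}$ evaluations.

\medskip\noindent
\textbf{Halting.} We have $|V(y)-f(x+h,y)|\le r^2/2$ for all $y\in Y$. As in Lemma \ref{lem:halt}, a point $y$ returned in Step 5 satisfies
\[
f(x,y)\ge f(x+h,y')-r^2/2-\delta+2\gamma\ge f(x+h,y')+\gamma .
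\]
Hence the top call cannot return, and the algorithm halts in Step 6.

\medskip\noindent
\textbf{The min-player.} Let $x'$ attain the maximum defining $\res_1(f(\cdot,\nu),x)$. Comparing $h$ with the feasible vector $r(x'-x)$ gives
\[
r\cdot\res_1(f(\cdot,\nu),x)-r^2\le-\langle\nabla_xf(x,\nu),h\rangle=f(x,\nu)-V(\nu)\le2\gamma .
\]
So this residual is at most $1/2$.

\medskip\noindent
\textbf{The max-player.} The function $V-f(x,\cdot)$ is $r$-Lipschitz. Moving an atom $y$ to its candidate therefore raises $V$ by at least $\frac14\res_1(-f(x,\cdot),y)-\frac1{32}-\frac r4$. The average gain is at most $\delta$. So the expected residual is at most $4\delta+\frac18+r<1$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of part (b)]
Use \eqref{eq:hard} with each block restricted to the cube $[-m^{-1/2},m^{-1/2}]^m$, which lies in the unit ball. Let $U_v(z)=\langle u_v,z\rangle$, where the $u_v$ are independent uniformly random vertices of this cube. Let $R$ be a large absolute constant.

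By Hoeffding's inequality, Lemma \ref{lem:hide} applies. By the same inequality, for large $T$ we have $|\langle u_v,u_{v'}\rangle|\le m^{-1/8}$ for all $v\ne v'$ with probability at least $0.99$. Assume this event. If $j$ indices satisfy $R|\langle u_v,z\rangle|\ge1$, then for suitable signs
\[
j/R\le\Big\|\sum\pm u_v\Big\|\le\sqrt{j+j^2m^{-1/8}},
\]
where the sum is over these indices. For large $T$ this gives $j\le2R^2$. So every $p(x)$ is $s$-sparse with $s=2R^2$.

By Lemma \ref{lem:props}(i) and the block structure, $|f|=O(T)$ and $\|\nabla f\|=O(\sqrt T)$, and $\nabla f$ is $\ell$-Lipschitz for an absolute constant $\ell\ge1$. We measure residuals for this instance with Lipschitz constant $\ell$ and accuracy $\eps_0=1/100$.

Let $(\mu,\nu)$ be a first-order $\eps_0$-local mixed equilibrium, and let $P,Q$ be its images under $p$. Suppose that $x$ is an atom of $\mu$ and $p=p(x)$ is not stable. Then for some $k$ and $c$, the vector $g=\nabla_{p_k}F(p,Q)$ has $g_c<-10^{-4}$. By Lemma \ref{lem:props}(i) and (ii),
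\begin{align*}
\langle\nabla_{x_k}f(x,\nu),\,u_{k,c}-x_k\rangle&=R\sum_{c'}g_{c'}\langle u_{k,c'},u_{k,c}\rangle-\langle g,p_k\rangle\\
&\le-10^{-4}R+CRs\,m^{-1/8}+C\sqrt R\ \le\ -2,
\end{align*}
if first $R$ and then $T$ is large enough. Adding $\frac{\eps_0}{2\ell}(u_{k,c}-x_k)$ to the block $x_k$ is a feasible move of length at most $\eps_0/\ell$. It shows that $\res_1(f(\cdot,\nu),x)\ge1/\eps_0=100$.

By Markov's inequality, the stable atoms of $P$ have mass at least $0.99$. The same holds for $Q$ by symmetry. So every equilibrium overflows by Lemma \ref{lem:overflow}, and Lemma \ref{lem:hide} shows that success probability $1/10$ requires at least $2^T$ queries.

Finally, $\ell$ and $\eps_0$ are absolute constants. After normalization, the instance therefore satisfies \eqref{eq:norm1} for some $T=\Theta(\min\{bL_2,L_1^2\}/\eps^2)$. Its domain is a cube of dimension $(T+1)T^2=O(\eps^{-6})$.
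\end{proof}

\end{document}
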